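\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathbb A}
\newcommand{\id}{\mathsf{id}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Step}[2]{\smallskip\noindent{\bf Step~#1.} {\it #2}\par}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Loewner chains in annulus]{Loewner chains in annulus: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Contreras, D\'{\i}az-Madrigal and Gumenyuk proved that every evolution family over a system of annuli comes from an essentially unique Loewner chain of the same order, which can be chosen to fill a round annulus, possibly degenerate. We give a short proof of this theorem, starting from the definitions and using only textbook function theory. The chain is obtained as a scaling limit of the evolution family, and its regularity in time follows from an estimate for Laurent coefficients. Uniformization, conformal modules and differential equations are not needed. We also prove the converse statement and deduce the conformal classification of Loewner chains from the limit formula.
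\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Loewner Theory studies a univalent function by including it in a family of conformal maps onto growing domains. The method goes back to Loewner~\cite{Loewner}. It underlies both de Branges' proof of the Bieberbach conjecture~\cite{deBranges} and Schramm's stochastic evolution~\cite{Schramm}. In the classical setting of the unit disk $\D$, a \emph{Loewner chain} $(f_t)$ determines the \emph{evolution family} $\varphi_{s,t}=f_t^{-1}\circ f_s$, and, if suitably normalized, is recovered from it as $f_s=\lim_{t\to+\infty}e^t\varphi_{s,t}$; see~\cite[Chapter~6]{Pommerenke}. The correspondence was extended in~\cite{CDG} to the general evolution families of Bracci, Contreras and D\'{\i}az-Madrigal~\cite{BCM}. Arosio, Bracci, Hamada and Kohr~\cite{ABHK} then carried it over to complex manifolds, replacing the scaling limit by an abstract direct limit.

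For doubly connected domains, first treated by Komatu~\cite{Komatu}, the reference annulus has to vary with time. A general theory in this setting was built by Contreras, D\'{\i}az-Madrigal and Gumenyuk~\cite{CDG1,CDG2}. The main theorem of~\cite{CDG2} attaches to each evolution family a Loewner chain whose images exhaust one of four model domains.

The proof in~\cite{CDG2}, which is the only one we know, follows~\cite{ABHK}. It forms the direct limit Riemann surface, computes its fundamental group, uniformizes it, identifies the result by comparing modules, and finally adjusts the orientation. The univalence of the evolution family and the estimates in time are taken from~\cite{CDG1}, where they rest on lifting to a simply connected domain, on the theory in the disk, and on Carath\'eodory differential equations.

In this note we return to the scaling limit, which produces the chain directly in the plane, with the right range and orientation. No result of the papers cited above is used in our proofs.

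\subsection{Preliminaries}

For $0\le a<b\le+\infty$ put $\A_{a,b}:=\{z\in\C:a<|z|<b\}$, and let $\A_r:=\A_{r,1}$, $\D^*:=\A_0$, $\C^*:=\C\setminus\{0\}$. The open disk with center $z$ and radius $\delta$ is denoted by $B(z,\delta)$. Throughout, $d\in[1,+\infty]$ is fixed, and $AC^d$ is the class of locally absolutely continuous functions on $[0,+\infty)$ with derivative in $L^d_{\rm loc}$. The next three definitions come from~\cite{CDG1,CDG2}.

\begin{definition}
Let $\omega(r):=-\pi/\log r$ for $0<r<1$ and $\omega(0):=0$. Annuli $D_t=\A_{r(t)}$, $t\ge0$, form a \emph{canonical domain system of order $d$} if $\omega\circ r$ is non-increasing and belongs to $AC^d$.
\end{definition}

Since $r=e^{-\pi/\omega}$ is an increasing Lipschitz function of $\omega\ge0$, it follows that
\begin{equation}\label{EQ_r}
r:[0,+\infty)\to[0,1)\ \text{ is non-increasing and belongs to } AC^d.
\end{equation}
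The function $r$ is allowed to vanish. We write $r_\infty:=\lim_{t\to+\infty}r(t)$.

\begin{definition}
Holomorphic maps $\varphi_{s,t}:D_s\to D_t$, $0\le s\le t<+\infty$, form an \emph{evolution family of order $d$} over $(D_t)$ if
\begin{itemize}
\item[EF1.] $\varphi_{s,s}=\id$;
\item[EF2.] $\varphi_{s,t}=\varphi_{u,t}\circ\varphi_{s,u}$ for $s\le u\le t$;
\item[EF3.] given $0\le S\le T$ and $z\in D_S$, there is a non-negative $k_z\in L^d[S,T]$ with
$$|\varphi_{s,u}(z)-\varphi_{s,t}(z)|\le\int_u^t k_z(\xi)\,d\xi,\qquad S\le s\le u\le t\le T.$$
\end{itemize}
\end{definition}

Note that univalence is not assumed and that EF3 is only a pointwise condition. With $u=s$ it reads $|\varphi_{s,t}(z)-z|\le\int_s^t k_z(\xi)\,d\xi$.

\begin{definition}
Holomorphic functions $f_t:D_t\to\C$, $t\ge0$, form a \emph{Loewner chain of order $d$} over $(D_t)$ if
\begin{itemize}
\item[LC1.] every $f_t$ is univalent;
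\item[LC2.] $f_s(D_s)\subset f_t(D_t)$ for $s\le t$;
\item[LC3.] given $0\le S\le T$ and a compact set $K\subset D_S$, there is a non-negative $k_K\in L^d[S,T]$ with
$$|f_s(z)-f_t(z)|\le\int_s^t k_K(\xi)\,d\xi,\qquad z\in K,\quad S\le s\le t\le T.$$
\end{itemize}
The \emph{range} of the chain is $\bigcup_{t\ge0}f_t(D_t)$. The chain is \emph{associated} with $(\varphi_{s,t})$ if $f_s=f_t\circ\varphi_{s,t}$ for all $s\le t$.
\end{definition}

Let $I(\gamma)$ be the winding number of a closed curve $\gamma\subset\C^*$ about the origin. A holomorphic function $f:\A_{a,b}\to\C^*$ \emph{preserves the index} if $I(f\circ\gamma)=I(\gamma)$ for all closed curves $\gamma\subset\A_{a,b}$. Such a function is non-constant and can be written as $f(z)=ze^{h(z)}$ with $h$ holomorphic. The property passes to zero-free locally uniform limits.

\subsection{Main results}

Fix a canonical domain system $(D_t)$ of order $d$. We begin with the easier half of the correspondence, which is \cite[Theorem~1.9]{CDG2}.

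\begin{theorem}\label{TH_converse}
For any Loewner chain $(f_t)$ of order $d$ over $(D_t)$, the maps $\varphi_{s,t}:=f_t^{-1}\circ f_s$ form an evolution family of order $d$ over $(D_t)$.
\end{theorem}

Our principal aim is a simple proof of the other half, \cite[Theorem~1.10]{CDG2}.

\begin{theorem}\label{TH_main}
For any evolution family $(\varphi_{s,t})$ of order $d$ over $(D_t)$ there is a Loewner chain $(f_t)$ of order $d$ over $(D_t)$ with the following properties:
\begin{enumerate}
\item $(f_t)$ is associated with $(\varphi_{s,t})$;
\item every $f_t$ omits $0$ and preserves the index;
\item if $r_\infty>0$, the range of $(f_t)$ is $\A_{r_\infty}$;
\item if $r_\infty=0$, the range of $(f_t)$ is $\D^*$, $\C\setminus\overline\D$, or $\C^*$.
\end{enumerate}
For any other Loewner chain $(g_t)$ associated with $(\varphi_{s,t})$ there is a biholomorphism $F$ of the range of $(g_t)$ onto the range of $(f_t)$ such that $f_t=F\circ g_t$ for all $t\ge0$.
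\end{theorem}

A chain satisfying (1)\,--\,(4) is called \emph{standard}. The evolution family and its associated chains are said to be of \emph{type} I, II, III, or IV if the range of a standard chain is, respectively, $\A_{r_\infty}$ with $r_\infty>0$, $\D^*$, $\C\setminus\overline\D$, or $\C^*$. The proof of Theorem~\ref{TH_main} yields a formula for the standard chains, from which the type can be read off. All limits of functions below are locally uniform.

\begin{theorem}\label{TH_types}
In the setting of Theorem~\ref{TH_main}, fix $z_0\in D_0$. For every $s\ge0$ the limit
$$\psi_s=\lim_{t\to+\infty}\frac{\varphi_{s,t}}{\varphi_{0,t}(z_0)}$$
exists in $D_s$, and each standard chain is a constant multiple of $(\psi_s)$. Moreover, with limits taken in $D_0$ as $t\to+\infty$, the family $(\varphi_{s,t})$ is
\begin{itemize}
\item[(i)] of type I if and only if $r_\infty>0$;
\item[(ii)] of type II if and only if $r_\infty=0$ and $\varphi_{0,t}\not\to0$;
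\item[(iii)] of type III if and only if $r_\infty=0$ and $r(t)/\varphi_{0,t}\not\to0$;
\item[(iv)] of type IV if and only if $\varphi_{0,t}\to0$ and $r(t)/\varphi_{0,t}\to0$.
\end{itemize}
\end{theorem}

If $r$ has no zeros, this contains \cite[Theorem~1.13]{CDG2}, which is stated in terms of $r(t)/\varphi_{0,t}(r(0)/z)$; indeed, $z\mapsto r(0)/z$ is an automorphism of $D_0$. If $r$ vanishes somewhere, only (ii) and (iv) can occur, and we recover \cite[Proposition~1.14]{CDG2}. The results of~\cite{CDG2} on vector fields are not considered here.

\begin{remark}
Our proofs use the domain system only through~\eqref{EQ_r}. So, for these three theorems, $\omega\circ r$ may be replaced by $r$ in the definition of a canonical domain system, a possibility raised in \cite[Remark~1.2]{CDG2}. For $d>1$ this is a weaker hypothesis: take $\omega(r(t))=\max\{1-t,0\}^{\alpha}$ with $0<\alpha<1-1/d$.
\end{remark}

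Several of the ideas we use are known in other settings. Scaling limits are the classical tool in the disk~\cite{Pommerenke,CDG}. The way we determine the range is modeled on the kernel convergence theorem, and a similar limit argument occurs in the straightening of compositions of self-maps of $\D$ by Abate and Short~\cite{AS}, who extend a theorem of Heins. The first-collision proof of univalence in Lemma~\ref{LM_univ} is that of~\cite{ABHK}. The factorization $f_t=f_T\circ\varphi_{t,T}$ in Lemma~\ref{LM_LC3} and the outline of Section~\ref{S_converse} are also taken from~\cite{ABHK,CDG2}. Lemma~\ref{LM_est}, which replaces the machinery of~\cite{CDG1}, is an analogue for two annuli of the classical bound for $|\varphi(z)-z|$ in terms of $1-\varphi'(0)$; its proof is a rough substitute for Villat's formula. Related bounds for self-maps of a fixed domain are due to Christodoulou and Short~\cite{CS}.

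The three theorems are proved in Sections~\ref{S_converse}, \ref{S_main} and~\ref{S_types}, respectively. The proof of Theorem~\ref{TH_main} needs nothing from Section~\ref{S_converse} except Lemma~\ref{LM_Schwarz}.

\section{From a Loewner chain to its evolution family}\label{S_converse}

We use the Schwarz lemma in the following form.

\begin{lemma}\label{LM_Schwarz}
If $g:U\to\D$ is holomorphic and $B(z,\delta)\subset U$, then
$$|g(w)-g(z)|\le\frac2\delta\,|w-z|\qquad\text{for all }w\in U.$$
\end{lemma}
\begin{proof}
We have $|g-g(z)|<2$. This settles the case $|w-z|\ge\delta$, and the Schwarz lemma in $B(z,\delta)$ settles the other one.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{TH_converse}}]
Only EF3 needs proof. Fix $[S,T]$ and $z\in D_S$. By LC3, the set $W:=\{(f_s(z),u):S\le s\le u\le T\}$ is compact. We have to find a non-negative $k\in L^d[S,T]$ such that
\begin{equation}\label{EQ_inv}
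|f_u^{-1}(w)-f_t^{-1}(w)|\le\int_u^t k(\xi)\,d\xi,\qquad (w,u)\in W,\quad u\le t\le T.
\end{equation}

Let $(w_0,u_0)\in W$. Take a closed disk $K\subset D_{u_0}$ centered at $f_{u_0}^{-1}(w_0)$ and put $\delta:=\frac13\min_{\partial K}|f_{u_0}-w_0|>0$. By the continuity of $r$ and LC3, there is a compact interval $J$, a neighborhood of $u_0$ in $[0,+\infty)$, such that $K\subset D_u$ and $|f_u-f_{u_0}|<\delta$ on $K$ for all $u\in J$. Rouch\'e's theorem gives $B(w_0,2\delta)\subset f_u(K)$ for $u\in J$. Now let $w\in B(w_0,\delta)$ and let $u\le t$ belong to $J$. Then $\zeta:=f_u^{-1}(w)\in K$, and Lemma~\ref{LM_Schwarz} for $g=f_t^{-1}$ yields
$$|f_u^{-1}(w)-f_t^{-1}(w)|=|g(f_t(\zeta))-g(w)|\le\frac2\delta\,|f_t(\zeta)-f_u(\zeta)|\le\frac2\delta\int_u^t k_K(\xi)\,d\xi,$$
where $k_K\in L^d(J)$ comes from LC3.

The relative interiors of finitely many of the sets $B(w_0,\delta)\times J$ cover $W$. Let $k$ be the sum of the corresponding functions $2k_K/\delta$, each extended by zero. For $w,u,t$ as in~\eqref{EQ_inv}, the segment $\{w\}\times[u,t]$ lies in $W$, so it splits into finitely many segments, each contained in one of these sets. Adding the estimates for the pieces, we get~\eqref{EQ_inv}.
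\end{proof}

\section{From an evolution family to a standard Loewner chain}\label{S_main}

In this section $(\varphi_{s,t})$ is an evolution family of order $d$ over $(D_t)$. We need four lemmas. The first two serve to construct the chain, and the last two to verify LC3.

\begin{lemma}\label{LM_univ}
Each $\varphi_{s,t}$ preserves the index and is univalent.
\end{lemma}
\begin{proof}
Since $|\varphi_{s,t}|<1$, Vitali's theorem makes pointwise convergence of these maps locally uniform. Hence, by EF3, the map $(z,v)\mapsto\varphi_{s,v}(z)$ is continuous on $D_s\times[s,t]$. It is a homotopy in $\C^*$ from the identity to $\varphi_{s,t}$, so $\varphi_{s,t}$ preserves the index.

Suppose that two trajectories $w_j(v):=\varphi_{s,v}(z_j)$, $j=1,2$, with $z_1\ne z_2$ meet. Let $u>s$ be the first time they do, and let $\zeta\in D_u$ be the meeting point. Choose $S\in[s,u)$ with $\zeta\in D_S$. By EF3 and Vitali's theorem, $\varphi_{v,u}\to\id$ locally uniformly in $D_S$ as $v\uparrow u$. Thus there is a disk $B$ centered at $\zeta$ such that, for $v<u$ close to $u$, we have $\Re\varphi_{v,u}'>0$ in $B$, and so $\varphi_{v,u}$ is injective in $B$. But for $v$ close to $u$ the distinct points $w_1(v)$, $w_2(v)$ lie in $B$, and $\varphi_{v,u}$ sends both to $\zeta$. This is a contradiction.
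\end{proof}

\begin{lemma}\label{LM_Koebe}
Let $U$ and $U_n$ be plane domains such that each compact subset of $U$ lies in $U_n$ for all large $n$, and let $w_0\in U$. Any sequence of univalent functions $F_n:U_n\to\C^*$ with $F_n(w_0)=1$ has a subsequence converging locally uniformly in $U$ to a zero-free holomorphic function.
\end{lemma}
\begin{proof}
If $B(w,\delta)\subset U_n$, then by Koebe's one-quarter theorem $F_n(U_n)$ contains the disk of radius $\delta|F_n'(w)|/4$ about $F_n(w)$. As $F_n$ omits $0$, we get $|F_n'(w)/F_n(w)|\le4/\delta$. Integration along paths from $w_0$ shows that $\log|F_n|$ is bounded on each compact subset of $U$, uniformly for large $n$. It remains to apply Montel's theorem.
\end{proof}

The next lemma turns the pointwise condition EF3 into a uniform one.

\begin{lemma}\label{LM_est}
Let $0<\rho<1$, let $K\subset\A_\rho$ be compact, and let $z_0\in K$. There is a constant $C=C(\rho,K)$ such that, whenever $0\le r_1/2\le r_2\le r_1\le\rho$ and $\varphi:\A_{r_1}\to\A_{r_2}$ is holomorphic and preserves the index,
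$$\max_{z\in K}|\varphi(z)-z|\le C\big(|\varphi(z_0)-z_0|+r_1-r_2\big).$$
\end{lemma}
\begin{proof}
Below, $C$ stands for various constants depending only on $\rho$ and $K$. The left-hand side is less than $2$, so we may assume that $|\varphi(z_0)-z_0|\le|z_0|/2$. Then we can write
$$\varphi(z)=ze^{h(z)},\qquad h(z)=\sum_{n\in\mathbb Z}h_nz^n,\qquad |h(z_0)|\le C|\varphi(z_0)-z_0|.$$
The exponential is $1$-Lipschitz in the left half-plane, so $|\varphi(z)-z|\le|h(z)|$. It therefore suffices to prove that $|h|\le C(|h(z_0)|+r_1-r_2)$ on $K$.

First we bound the principal part of $h$. Let $n\ge1$ and $r_1<x<1$. On the circle $|z|=x$ the function $\log|\varphi|=\log x+\Re h$ has mean value $\log x+\Re h_0$, and its Fourier coefficient of order $-n$ is $\frac12H_n(x)$, where
$$H_n(x):=h_{-n}x^{-n}+\overline{h_n}\,x^n.$$
The Fourier coefficients of a positive function are bounded in modulus by its mean value. Applying this to $-\log|\varphi|$, we get
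\begin{equation}\label{EQ_outer}
|H_n(x)|\le-2\log x-2\Re h_0.
\end{equation}
If $r_1=0$, multiply by $x^n$ and let $x\to0$ to see that $h_{-n}=0$. If $r_1>0$, the function $\log|\varphi|-\log r_2$ is positive as well, whence
\begin{equation}\label{EQ_inner}
|H_n(x)|\le2\log(x/r_2)+2\Re h_0.
\end{equation}
Let $x\to1$ in~\eqref{EQ_outer} and $x\to r_1$ in~\eqref{EQ_inner}, and add. The terms $\Re h_0$ cancel, so
$$(r_1^{-n}-r_1^n)|h_{-n}|=|H_n(r_1)-r_1^nH_n(1)|\le2\log\frac{r_1}{r_2}\le\frac{4(r_1-r_2)}{r_1}.$$
In both cases,
$$|h_{-n}|\le\frac{4\rho^{\,n-1}}{1-\rho^2}\,(r_1-r_2),\qquad n\ge1.$$

Consequently, the function
$$q(z):=\sum_{n\ge1}\big(h_{-n}z^{-n}-\overline{h_{-n}}\,z^n\big)$$
is holomorphic in $\A_{\rho,1/\rho}$, is purely imaginary on the unit circle, and satisfies $|q|\le C(r_1-r_2)$ on $K$. The Laurent series of $p:=q-h$ has no negative powers, so $p$ extends holomorphically to $\D$. Since $|\varphi|<1$, we have $\Re p(z)>\Re q(z)+\log|z|$ in $\A_\rho$, and the right-hand side tends to $0$ as $|z|\to1$. By the minimum principle, $\Re p\ge0$ in $\D$. Hence either $p\equiv0$, or $p$ has no zeros and $|p'(z)/p(z)|\le2/(1-|z|^2)$ by the Schwarz--Pick lemma. In either case $|p|\le C|p(z_0)|$ on $K$. Thus, on $K$,
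$$|h|\le|p|+|q|\le C\big(|h(z_0)|+|q(z_0)|\big)+|q|\le C\big(|h(z_0)|+r_1-r_2\big),$$
as required.
\end{proof}

\begin{lemma}\label{LM_LC3}
If univalent functions $f_t:D_t\to\C$ satisfy $f_s=f_t\circ\varphi_{s,t}$ for all $s\le t$, then $(f_t)$ is a Loewner chain of order $d$.
\end{lemma}
\begin{proof}
Conditions LC1 and LC2 are clear. Fix $[S,T]$, a compact set $K\subset D_S$ and a point $z_0\in K$. Put $\delta:=\dist(K,\partial D_S)$ and $g_t:=\varphi_{t,T}$. Since $g_s=g_t\circ\varphi_{s,t}$, Lemma~\ref{LM_Schwarz} gives
\begin{equation}\label{EQ_g}
|g_s(z)-g_t(z)|\le\frac2\delta\,|\varphi_{s,t}(z)-z|,\qquad z\in K,\quad S\le s\le t\le T.
\end{equation}
By EF3, it follows that $g_t(z)$ is continuous in $t$. It is also $(2/\delta)$-Lipschitz in $z\in K$, again by Lemma~\ref{LM_Schwarz}. Hence $L:=\{g_t(z):z\in K,\ S\le t\le T\}$ is a compact subset of $D_T$.

Choose $\rho>r(S)$ with $K\subset\A_\rho$. If $r(t)\ge r(s)/2$, then \eqref{EQ_g}, Lemmas~\ref{LM_univ} and~\ref{LM_est}, and EF3 at the point $z_0$ show that
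\begin{equation}\label{EQ_gk}
|g_s(z)-g_t(z)|\le\int_s^t k(\xi)\,d\xi\quad\text{for all }z\in K,
\end{equation}
where $k:=(2C/\delta)(k_{z_0}+|r'|)\in L^d[S,T]$. In fact, \eqref{EQ_gk} holds whenever $S\le s\le t\le T$. The case $r(s)=0$ is already covered. If $r(t)>0$, divide $[s,t]$ into finitely many intervals on each of which $r$ drops by at most a half, and add the estimates. If $r(s)>0=r(t)$, let $\tau$ be the first zero of $r$. Then \eqref{EQ_gk} holds for $[s,t']$ with $t'<\tau$, hence for $[s,\tau]$ by continuity, and it holds for $[\tau,t]$.

Finally, $f_t=f_T\circ g_t$, and $f_T$ is Lipschitz on the compact set $L$. So \eqref{EQ_gk} implies LC3.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{TH_main}}]
Fix $z_0\in D_0$ and set
$$c_t:=\varphi_{0,t}(z_0),\qquad \psi_{s,t}:=\frac{\varphi_{s,t}}{c_t},\qquad a_t:=\frac{r(t)}{|c_t|},\qquad b_t:=\frac1{|c_t|}.$$
Then $a_t<1<b_t$. By Lemma~\ref{LM_univ}, $\psi_{s,t}$ maps $D_s$ univalently into $\A_{a_t,b_t}$ and preserves the index. It takes the value $1$ at the point $\varphi_{0,s}(z_0)$. By Lemma~\ref{LM_Koebe}, any sequence tending to $+\infty$ has a subsequence $(t_n)$ along which $\psi_{0,t_n}$ converges in $D_0$ and
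$$a_{t_n}\to a\in[0,1],\qquad b_{t_n}\to b\in[1,+\infty].$$
Fix such a sequence $(t_n)$.

\Step{1}{The limits $\psi_s:=\lim_n\psi_{s,t_n}$ exist for all $s\ge0$ and form a Loewner chain of order $d$ with properties {\rm(1)} and {\rm(2)}.}

By Lemma~\ref{LM_Koebe}, the sequence $(\psi_{s,t_n})$ is normal and its limit functions are zero-free. They all agree on the open set $\varphi_{0,s}(D_0)$, because $\psi_{s,t_n}\circ\varphi_{0,s}=\psi_{0,t_n}$. So the sequence converges in $D_s$. Its limit $\psi_s$ preserves the index. Hence it is non-constant, and therefore univalent by Hurwitz's theorem. Passing to the limit in $\psi_{s,t_n}=\psi_{t,t_n}\circ\varphi_{s,t}$, we obtain $\psi_s=\psi_t\circ\varphi_{s,t}$. Now apply Lemma~\ref{LM_LC3}.

\Step{2}{We have $a<1<b$, and the range of $(\psi_t)$ is $\A_{a,b}$.}

Each $\psi_s(D_s)$ is an open subset of $\{w\in\C^*:a\le|w|\le b\}$, and $\psi_0(z_0)=1$. Hence $a<1<b$ and the range lies in $\A_{a,b}$. For the opposite inclusion, consider the zero-free univalent functions
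$$F_n(w):=\psi_{t_n}(c_{t_n}w),\qquad a_{t_n}<|w|<b_{t_n}.$$
They take values in the range of $(\psi_t)$ and satisfy
$$F_n\circ\psi_{0,t_n}=\psi_{t_n}\circ\varphi_{0,t_n}=\psi_0.$$
In particular, $F_n(1)=1$. By Lemma~\ref{LM_Koebe}, a subsequence of $(F_n)$ converges in $\A_{a,b}$ to some function $F$. Then $F\circ\psi_0=\psi_0$, so $F=\id$ by the identity theorem. By Hurwitz's theorem, every point of $\A_{a,b}$ is a value of some $F_n$, and thus belongs to the range.

\Step{3}{A constant multiple $(f_t)$ of $(\psi_t)$ also has properties {\rm(3)} and {\rm(4)}.}

Note that $a_t/b_t=r(t)$. If $b<+\infty$, then $a/b=r_\infty$, and $f_t:=\psi_t/b$ has range $\A_{r_\infty}$, which is $\D^*$ when $r_\infty=0$. If $b=+\infty$, then $r_\infty=0$. In this case we take $f_t:=\psi_t/a$, with range $\C\setminus\overline\D$, if $a>0$, and $f_t:=\psi_t$, with range $\C^*$, if $a=0$.

\Step{4}{The uniqueness statement holds.}

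Let $(g_t)$ be another associated chain. For $s\le t$ we have $f_t\circ g_t^{-1}\circ g_s=f_t\circ\varphi_{s,t}=f_s$. Hence the biholomorphisms $f_t\circ g_t^{-1}:g_t(D_t)\to f_t(D_t)$ extend one another as $t$ grows. Their union is the required map $F$.
\end{proof}

\section{Conformal types via the scaling limit}\label{S_types}

We keep the notation of the last proof. We use the classical fact that a biholomorphism of $\A_{a,b}$ onto $\A_{a',b'}$ has the form $w\mapsto\lambda w$ or $w\mapsto\lambda/w$. For non-degenerate annuli, see the proof of \cite[Theorem~14.22]{Rudin}; the other cases follow from the removable singularity theorem.

\begin{proof}[{\bf Proof of Theorem~\ref{TH_types}}]
Let $(g_t)$ be an associated chain that preserves the index and has range $\A_{a',b'}$ for some $a',b'$. By Step~4 and the fact just quoted, $g_t=\lambda\psi_t^{\pm1}$, and preservation of the index forces the plus sign. This applies to every standard chain, so the type is well defined. It also applies to the chain obtained in Steps~1 and~2 from any other admissible sequence $(t_n)$, and then $\lambda=1$ because $g_0(z_0)=\psi_0(z_0)=1$. Thus $\psi_s$, $a$ and $b$ do not depend on $(t_n)$, which means that
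$$\psi_{s,t}\to\psi_s,\qquad a_t\to a,\qquad b_t\to b\qquad\text{as }t\to+\infty.$$

Since $\psi_0$ has no zeros, the identities
$$|\varphi_{0,t}|=\frac{|\psi_{0,t}|}{b_t},\qquad\frac{r(t)}{|\varphi_{0,t}|}=\frac{a_t}{|\psi_{0,t}|}$$
show that $\varphi_{0,t}\to0$ if and only if $b=+\infty$, and that $r(t)/\varphi_{0,t}\to0$ if and only if $a=0$. By Step~3, the type is I exactly when $r_\infty>0$, that is, when $a>0$ and $b<+\infty$. It is II when $a=0$ and $b<+\infty$, III when $a>0$ and $b=+\infty$, and IV when $a=0$ and $b=+\infty$. This proves (i)\,--\,(iv).
\end{proof}

\end{document}
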